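\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\ACAO}{\mathrm{ACA}_0}
\newcommand{\ACA}{\mathrm{ACA}}
\newcommand{\ATRO}{\mathrm{ATR}_0}
\newcommand{\Zt}{\mathrm{Z}_2}
\newcommand{\Lt}{\mathrm{L}_2}
\newcommand{\TRO}{\mathrm{TR}_0(\Zt)}
\newcommand{\TR}{\mathrm{TR}(\Zt)}
\newcommand{\LW}{\mathrm{LTT}_{\mathrm W}}
\newcommand{\LO}{\mathrm{LTT}_0}
\newcommand{\LOs}{\mathrm{LTT}_0^*}
\newcommand{\LF}{\mathrm{LTT}_{\mathrm F}}
\newcommand{\LFO}{\mathrm{LTT}_{\mathrm F}^0}
\newcommand{\N}{\mathbb N}
\newcommand{\prp}{\mathrm{prop}}
\newcommand{\Set}[1]{\mathrm{Set}(#1)}
\newcommand{\s}{\operatorname{s}}
\newcommand{\E}{\mathrm E}
\newcommand{\pack}{\mathrm{pack}}
\newcommand{\letin}[3]{\mathrm{let}\ {#1}={#2}\ \mathrm{in}\ {#3}}
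\newcommand{\heq}{\mathrel{\hat=}}
\newcommand{\himp}{\mathbin{\hat\supset}}
\newcommand{\hall}{\hat\forall}
\newcommand{\hbot}{\hat\bot}
\newcommand{\tr}[1]{\langle\!|#1|\!\rangle}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\etaS}{(\mathrm{eta}_\Sigma)}
\newcommand{\I}{\mathrm I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\hr}{\triangleright}

\begin{document}

\title{Polymorphic Logic-Enriched Type Theories\\ and Second Order Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A logic-enriched type theory (LTT) consists of a type theory and a separate logic for reasoning about its terms. Adams and Luo proved two LTTs with Weyl's predicative logic conservative over $\ACAO$ and $\ACA$, and asked how the strength of an LTT responds when its types are changed and its logic is not. We give an exact answer for polymorphism.

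We keep set formation and induction restricted to propositions that quantify only over numbers, and take as the type theory System~F with existential types and recursion. This LTT proves every $\Pi^1_1$ theorem of full second order arithmetic $\Zt$. It is conservative, for all second order formulas, over $\ACAO$ extended with those theorems and with arithmetical transfinite recursion along the provable well-orderings of $\Zt$. Its definable sets are exactly those computable from an iterated Turing jump of length below the proof-theoretic ordinal of $\Zt$, and it does not prove $\ATRO$.

We also settle a conjecture of Adams and Luo about their universe of small types. Contrary to the conjecture, closing the universe under function types adds no second order theorems. Closing it under types of sets does.
\end{abstract}

\section{Introduction}

The strength of a subsystem of second order arithmetic is usually governed by its comprehension axiom. If sets may be defined only by formulas that quantify over numbers, as Weyl proposed in \emph{Das Kontinuum} \cite{weyl}, we obtain $\ACAO$, a conservative extension of Peano Arithmetic. If any formula may be used, we obtain the impredicative system $\Zt$. Most of the systems of Reverse Mathematics \cite{simpson} are placed on a scale of set existence of this kind.

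A \emph{logic-enriched type theory} \cite{ag} has two components that can be varied separately. Its type theory determines which objects can be constructed and how they compute. Its logic determines what can be said about them, and which propositions define sets. Adams and Luo formalised Weyl's foundation as an LTT named $\LW$ \cite{al-weyl}, and proved that its subsystems $\LO$ and $\LOs$ are conservative over $\ACAO$ and $\ACA$ \cite{al}. Their wider project was to build a hierarchy of LTTs comparable to that of Reverse Mathematics, and to learn how the design of an LTT affects its definable objects and its theorems. They end \cite{al} by singling out one question: what is the effect of changing the type-theoretic component while the logical component stays fixed?

In this paper we answer that question for polymorphism. We define a system $\LFO$ whose type theory is Girard's System~F, with existential types and recursion on numbers. Its logic is as weak as that of $\LO$. In particular, a proposition may define a set, or be proved by induction, only if all its quantifiers range over numbers. We also consider the system $\LF$, in which induction is unrestricted. Our main result, Theorem~\ref{thm:main}, identifies all the second order theorems of both systems. Those of $\LFO$ are axiomatised by
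\begin{itemize}
\item $\ACAO$;
\item the $\Pi^1_1$ theorems of $\Zt$;
\item arithmetical transfinite recursion along each well-ordering that is provable in $\Zt$.
\end{itemize}
For $\LF$, one adds the full induction schema.

Thus the type-theoretic component can supply the whole arithmetical strength of $\Zt$, with no change to the comprehension principle. On the other hand, every set it supplies is hyperarithmetical. For example, $\LFO$ proves Kruskal's theorem and the consistency of each $\Pi^1_k$-$\mathrm{CA}_0$, but it does not prove $\ATRO$. We do not suggest that Weyl would have accepted polymorphism. The result shows that his restriction on the definition of sets does not by itself keep a system within predicative strength.

The proof has two halves. For the lower bound, we translate a proof in $\Zt$ so that each use of impredicative comprehension becomes the application of a polymorphic term to a type, and the verification uses only arithmetical reasoning. For the upper bound, we work inside an arbitrary model of the second order system above. We build there a model of any given derivation out of closed terms, in such a way that its sets of numbers are precisely the sets we started with.

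Adams and Luo also conjectured that conservativity would fail if their universe of small types were closed under function types or under types of sets \cite[Section 3.2]{al}. We show that it fails in the second case but not in the first (Theorem~\ref{thm:universe}).

\subsection{Outline}
Section~2 introduces the second order systems and discusses earlier work. Section~3 defines the two polymorphic LTTs and states the main theorem. Section~4 proves the lower bound. Section~5 proves conservativity and determines the definable sets. Section~6 deals with the universe of small types.

\paragraph{Notation}
The letters $A,B$ stand for types, $\alpha,\beta$ for type variables, $F,G,K,L,M,N$ for terms, $P,Q$ for small propositions, and $\phi,\psi$ for propositions and formulas. We write $[M/x]$ for capture-avoiding substitution, $\equiv$ for identity up to renaming of bound variables, and $\bar n$ for the numeral of $n$.

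\section{Background}

\subsection{Subsystems of Second Order Arithmetic}

The language $\Lt$ has number variables, set variables, the symbols $0,\mathrm S,+,\cdot,=,\in$, and the logical symbols $\bot,\supset,\forall$. A formula is \emph{arithmetical} if it has no set quantifier. By a $\Pi^1_1$ sentence we mean the universal closure of an arithmetical formula. The system $\ACAO$ has the basic axioms of arithmetic, induction for sets, and comprehension for arithmetical formulas. Adding induction for all formulas gives $\ACA$. Adding comprehension for all formulas gives $\Zt$. We refer to \cite{simpson} for these systems and for $\ATRO$.

Let $b\prec a$ be an arithmetical formula with no other free variables. We write $\mathrm{WF}(\prec)$ for the $\Pi^1_1$ sentence which says that $\prec$ is transitive and that
\begin{equation}\label{eq:ti}
\forall X\bigl(\forall a(\forall b(b\prec a\supset b\in X)\supset a\in X)\supset\forall a.\,a\in X\bigr)\enspace.
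\end{equation}
Fix a pairing function $(x,a)$, and put $Y^a=\{(x,b)\in Y\mid b\prec a\}$. For an arithmetical formula $\theta(x,a,Y)$, which may have further number and set parameters, $\mathrm{Rec}(\prec,\theta)$ is the universal closure of
\[ \exists Y\,\forall a\,\forall x\bigl((x,a)\in Y\leftrightarrow\theta(x,a,Y^a)\bigr)\enspace. \]

\begin{df}
The system $\TRO$ consists of $\ACAO$, all $\Pi^1_1$ sentences provable in $\Zt$, and all sentences $\mathrm{Rec}(\prec,\theta)$ such that $\Zt\vdash\mathrm{WF}(\prec)$. The system $\TR$ is $\TRO$ with induction for all formulas.
\end{df}

Both are subsystems of $\Zt$. Our proof will show that nothing is lost if $\prec$ is required to be a primitive recursive linear ordering. We write $|\Zt|$ for the proof-theoretic ordinal of $\Zt$, the supremum of the order types of the primitive recursive orderings that $\Zt$ proves to be well-orderings.

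\subsection{Earlier Work}

Besides proving their two conservativity theorems, Adams and Luo announce in \cite{al} a result of Adams and Setzer that the ordinal of $\LW$ is $\varphi_{\varepsilon_0}(0)$. Other recent treatments of Weyl's foundation include \cite{avron,cm}. The closest classical result is Feferman's theorem that finite type arithmetic with a non-constructive minimum operator is conservative, for $\Pi^1_2$ sentences, over arithmetical comprehension iterated below $\varepsilon_0$; see \cite{feferman} and \cite[Section 8]{af}. None of these systems is polymorphic. Otten and van den Berg \cite{ob} prove conservativity theorems for polymorphic type theories, but in those theories the logic is impredicative too.

Our lower bound combines two known ideas. Girard \cite{girard} extended G\"odel's functional interpretation to analysis by reading set quantifiers as type quantifiers. His interpretation has decidable matrices and extracts computable functions. The use of families of counterexamples is due to Diller and Nahm \cite{dn}, and Stein \cite{stein} allowed infinite families. Avigad and Towsner \cite{at} used countable families with arithmetical matrices to interpret inductive definitions. In combination, these ideas let us extract sets and transfinite recursions from proofs in $\Zt$. The upper bound uses the reducibility method of Tait and Girard \cite{glt}, and Tait's unfolding of terms into well-founded trees \cite{tait}.

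\section{Logic-Enriched Type Theories}

\subsection{$\LFO$ and $\LF$}

\subsubsection{Type-Theoretic Component}
The types are
\[ A ::= \alpha\mid\N\mid\prp\mid A\times A\mid A\to A\mid\Pi\alpha.A\mid\Sigma\alpha.A\enspace. \]
Here $\Pi\alpha.A$ and $\Sigma\alpha.A$ are the universal and existential types of System~F. A term of $\Pi\alpha.A$ may be applied to any type. A canonical term of $\Sigma\alpha.A$ is $\pack(B,M)$, where $M:[B/\alpha]A$. Functions from $\N$ to any type may be defined by recursion, as in $\LW$.

The terms of type $\prp$ are the (names of) \emph{small propositions}. Their constructors are
\[ M\heq N\quad(M,N:\N),\qquad\hbot,\qquad P\himp Q,\qquad\hall x.P\quad(x:\N)\enspace. \]
There is no eliminator for $\prp$, so no computation can branch on the truth of a proposition. We put $\Set A\equiv A\to\prp$ and $\{x:A\mid P\}\equiv\lambda x:A.P$.

\subsubsection{Logical Component}
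The propositions are
\[ \phi ::= M=_\N N\mid\bot\mid\phi\supset\phi\mid\forall x:A.\phi\mid V(P)\enspace, \]
where $V(P)$ is the proposition named by $P$. We usually leave out $V$. The rules are those of classical predicate logic with equality on $\N$, the axiom $\neg(0=_\N\s M)$, and induction on $\N$. In $\LFO$, induction applies only to propositions of the form $V(P)$. In $\LF$, it applies to all propositions.

The systems of \cite{al} have rules $(\mathrm{eta}_\times)$ and $(\mathrm{eta}_\to)$, which say that a property of all canonical terms of a product or function type holds of all its terms. We keep these, and give existential types the corresponding rule:
\[ \etaS\quad\frac{\Gamma,\alpha,x:A\vdash\Phi\Rightarrow[\pack(\alpha,x)/z]\phi\qquad\Gamma\vdash M:\Sigma\alpha.A}{\Gamma\vdash\Phi\Rightarrow[M/z]\phi} \]
where $\alpha$ and $x$ are not free in $\Phi$ or $\phi$. Appendix~\ref{app:systems} lists all the rules.

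\paragraph{Remarks}
Propositions do not quantify over types. Making $\prp$ a type is one of the options described in \cite[Appendix A]{al}. We omit the universe $U$ of that paper until Section~6; the types it names are built from $\N$ by $\times$, and so can be coded in $\N$.

\subsection{Embedding Second Order Systems}

We use the translation of \cite[Definition 3.1]{al}. It defines $+$ and $\cdot$ by recursion, reads $t\in X$ as $V(Xt)$, and lets number and set variables range over $\N$ and $\Set\N$. Write $\tr\phi$ for the translation of $\phi$. If $\phi$ is arithmetical, there is a small proposition $\hat\phi$ such that $V(\hat\phi)$ converts to $\tr\phi$. We say that an LTT \emph{proves} $\phi$ if it derives $\tr\phi$ in the context that declares the free variables of $\phi$.

As in \cite[Theorem 3.2]{al}, $\LFO$ proves every theorem of $\ACAO$: comprehension is witnessed by $\{x:\N\mid\hat\phi\}$, and set induction is an instance of small induction. Theorems of $\ACAO$ can therefore be applied to any term of type $\Set\N$, whatever the types of its parameters. The system $\LF$ also proves the full induction schema.

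\begin{thm}[Main Theorem]\label{thm:main}
Let $\phi$ be any formula of $\Lt$.
\begin{enumerate}
\item $\LFO$ proves $\phi$ if and only if $\TRO\vdash\phi$.
\item $\LF$ proves $\phi$ if and only if $\TR\vdash\phi$.
\end{enumerate}
\end{thm}

The implications from right to left follow from Theorems~\ref{thm:pi11} and~\ref{thm:rec}. Their converses are Corollary~\ref{cor:cons}.

\section{Embedding $\TRO$ in $\LFO$}\label{sec:lower}

\subsection{Digression --- Informal Explanation of Proof Technique}

The sets used in a proof in $\Zt$ will usually not exist in $\LFO$. We replace each of them with a pair of types $\alpha,\beta$ and a small relation $\chi$, and think of $n\in X$ as
\[ \exists u:\alpha.\,\forall v:\beta.\,\chi(n,u,v)\enspace. \]
We call $u$ a \emph{witness} and $v$ a \emph{challenge}. Every formula can be put in this form, if a quantifier over $X$ is read as a quantifier over $\alpha$, $\beta$ and $\chi$. The quantifiers over $\alpha$ and $\beta$ are absorbed into the \emph{types} of witnesses and challenges, and the relation remains small. So every formula defines a `set' of the new kind.

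A hypothesis may be used several times, and we cannot test which of the challenges to it succeeds. We therefore challenge it with an infinite sequence. This is harmless, since quantification over the members of a sequence is small. It also means that an arithmetical formula is equivalent to its own interpretation, which gives the $\Pi^1_1$ theorems. To obtain transfinite recursion, we apply transfinite induction to a `set' whose witnesses are genuine sets.

\subsection{The System $\I$}

It is convenient to pass through a second order minimal logic. Fix a context $\Delta$ of parameters of types $\N$ and $\Set\N$.

\begin{df}
The formulas of $\I$ are
\[ \phi ::= [P]\mid X(t)\mid\phi\to\phi\mid\forall x\,\phi\mid\forall X\phi\enspace. \]
Here $P:\prp$ and $t:\N$ are terms of $\LFO$ whose free variables are parameters or number variables, and $X$ belongs to a new stock of \emph{predicate variables}. We write $\neg\phi$ for $\phi\to[\hbot]$.

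The rules are the hypothesis rule and the introduction and elimination rules for $\to$, $\forall x$ and $\forall X$, where $X$ may be instantiated by any abstract $\{x\mid\psi\}$. There is also an induction rule: from $\Phi\vdash[0/x]\phi$ and $\Phi,\phi\vdash[\s x/x]\phi$, with $x$ not free in $\Phi$, infer $\Phi\vdash[t/x]\phi$. Finally there are the following initial sequents, which may have additional hypotheses.
\begin{itemize}
\item[(I1)] $[P_1],\ldots,[P_k]\vdash[Q]$, whenever $\LFO$ derives $P_1,\ldots,P_k\Rightarrow Q$.
\item[(I2)] $[P]\to[Q]\vdash[P\himp Q]$.
\item[(I3)] $\forall x[P]\vdash[\hall x.P]$.
\item[(I4)] $[t\heq t'],X(t)\vdash X(t')$.
\end{itemize}
\end{df}

For a formula $\phi$ of $\Lt$, form $\phi^g$ by replacing $t=t'$ with $[t\heq t']$, $\bot$ with $[\hbot]$, $t\in X$ with $\neg\neg X(t)$, and $\supset$ with $\to$.

\begin{lm}\label{lm:neg}\
\begin{enumerate}
\item If $\Zt\vdash\phi$, then $\phi^g$ is derivable in $\I$.
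\item Let $\phi$ be arithmetical. If each predicate variable $X$ in $\phi^g$ is instantiated by $\{x\mid[Xx]\}$, for a parameter $X:\Set\N$ of the same name, the result is equivalent in $\I$ to $[\hat\phi]$.
\end{enumerate}
\end{lm}

\begin{proof}
The converses of (I2) and (I3) follow from (I1). So $[\;]$ commutes with implication and number quantification, up to equivalence. In particular $\neg\neg[P]$ is equivalent to $[P]$, since $\LFO$ is classical. Part~2 follows by induction on $\phi$.

By another induction, $\I$ derives $\neg\neg\phi^g\to\phi^g$ for every $\phi$. The translation therefore preserves classical logic. The basic axioms of arithmetic hold by part~2 and (I1), the equality axioms by (I1) and (I4), and induction by the induction rule. Comprehension for $\psi$ is obtained by instantiating $X$ with $\{x\mid\psi^g\}$.
\end{proof}

\subsection{Interpretation of $\I$ in $\LFO$}

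Put
\[ \mathrm{Pred}(\alpha,\beta)\equiv\alpha\times\beta\times(\N\to\alpha\to\beta\to\prp)\enspace, \]
and write $\chi(p)$ for the last component of a term $p$ of this type. The first two components serve only as default values. To each predicate variable $X$ we assign type variables $\alpha_X,\beta_X$ and a variable $p_X:\mathrm{Pred}(\alpha_X,\beta_X)$. In what follows, a pair used as a pattern abbreviates projections, and two nested uses of $\pack$ or $\mathrm{let}$ are written as one.

\begin{df}[Interpretation of Formulas]
For each formula $\phi$ of $\I$, we define a type $\phi^+$ of witnesses and a type $\phi^-$ of challenges:
\[
\begin{array}{l|l|l}
 & \text{witnesses} & \text{challenges}\\ \hline
{[P]} & \N & \N\\
X(t) & \alpha_X & \beta_X\\
\phi\to\psi & (\phi^+\to\psi^+)\times(\phi^+\to\psi^-\to\N\to\phi^-) & \phi^+\times\psi^-\\
\forall x\,\phi & \N\to\phi^+ & \N\times\phi^-\\
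\forall X\phi & \Pi\alpha_X.\Pi\beta_X.(R_X\to\phi^+) & \Sigma\alpha_X.\Sigma\beta_X.(R_X\times\phi^-)
\end{array}
\]
where $R_X\equiv\mathrm{Pred}(\alpha_X,\beta_X)$. For $u:\phi^+$ and $v:\phi^-$, we define a small proposition $|\phi|(u;v)$:
\begin{align*}
|[P]|(u;v)&\equiv P\\
|X(t)|(u;v)&\equiv\chi(p_X)\,t\,u\,v\\
|\phi\to\psi|((f,g);(u,v))&\equiv\bigl(\hall n.\,|\phi|(u;g\,u\,v\,n)\bigr)\himp|\psi|(fu;v)\\
|\forall x\,\phi|(f;(x,v))&\equiv|\phi|(fx;v)\\
|\forall X\phi|(F;w)&\equiv\letin{(\alpha_X,\beta_X,(p_X,v))}{w}{|\phi|(F\alpha_X\beta_X\,p_X;v)}
\end{align*}
\end{df}

The types $\phi^\pm$ do not depend on the number variables in $\phi$. Each of them has a \emph{default} term, which we write $o$, whose free variables are among the $\alpha_X,\beta_X,p_X$ with $X$ free in $\phi$. This is shown by induction on $\phi$. For $X(t)$ we use the components of $p_X$. For $(\forall X\phi)^-$ we take $\alpha_X$ and $\beta_X$ to be $\N$, and $p_X$ to be any closed term of $\mathrm{Pred}(\N,\N)$.

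\begin{lm}[Substitution]\label{lm:subst}
Given an abstract $\{x\mid\psi\}$, let
\[ p_\psi\equiv(o,o,\lambda x\,u\,v.\,|\psi|(u;v)):\mathrm{Pred}(\psi^+,\psi^-)\enspace. \]
Let $\phi'$ be the result of instantiating $X$ by this abstract in $\phi$. Then $\phi'^{\pm}\equiv[\psi^+/\alpha_X,\psi^-/\beta_X]\phi^\pm$, and $|\phi'|$ is convertible with $[\psi^+/\alpha_X,\psi^-/\beta_X,p_\psi/p_X]\,|\phi|$.
\end{lm}

\begin{proof}
By induction on $\phi$. For $\phi\equiv X(t)$, the term $\chi(p_\psi)\,t\,u\,v$ reduces to $|[t/x]\psi|(u;v)$. Every other clause commutes with substitution.
\end{proof}

\begin{lm}[Sequences]\label{lm:seq}
Let $M_1,\ldots,M_r$ be terms of type $A$, and $\vec n$ a list of number variables. There is a term $G:\N\to A$, with none of $\vec n$ free, such that for every small proposition $P(y)$ with none of $\vec n$ free, $\LFO$ derives
\[ \forall k.\,P(Gk)\ \Rightarrow\ \forall\vec n.\,P(M_i)\qquad(i=1,\ldots,r)\enspace. \]
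We write this term as $\bigcup_{\vec n}\{M_1,\ldots,M_r\}$.
\end{lm}

\begin{proof}
Primitive recursive tupling and its projections $(k)_j$ are given by terms, and their equations are provable by small induction. Using the recursor for definition by cases, choose $F$ such that $F\,\bar\imath\,\vec n$ converts to $M_i$. Put $G\equiv\lambda k.\,F\,(k)_0\,(k)_1\cdots$. Now instantiate $k$ with the tuple of $\bar\imath$ and $\vec n$, and substitute equals for equals.
\end{proof}

\begin{df}[Witnessing]
Consider a sequent $\phi_1,\ldots,\phi_k\vdash\psi$ of $\I$. Let $\Gamma$ consist of $\Delta$, the free number variables, $\alpha_X,\beta_X,p_X$ for each free $X$, and new variables $u_i:\phi_i^+$. The sequent is \emph{witnessed} by terms
\[ \Gamma\vdash M:\psi^+,\qquad\Gamma\vdash K_i:\psi^-\to\N\to\phi_i^-\quad(i=1,\ldots,k) \]
if $\LFO$ derives, in the context $\Gamma,v:\psi^-$,
\[ \forall n.\,|\phi_1|(u_1;K_1vn),\ \ldots,\ \forall n.\,|\phi_k|(u_k;K_kvn)\ \Rightarrow\ |\psi|(M;v)\enspace. \]
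\end{df}

\begin{thm}[Soundness]\label{thm:sound1}
Every derivable sequent of $\I$ is witnessed.
\end{thm}

The proof is in Appendix~\ref{app:sound1}.

\begin{thm}\label{thm:pi11}
$\LFO$ proves every $\Pi^1_1$ theorem of $\Zt$.
\end{thm}

\begin{proof}
Suppose $\Zt\vdash\phi$, where $\phi$ is arithmetical, and let $\Delta$ declare its free variables. By Lemma~\ref{lm:neg}, $\I$ derives $\vdash[\hat\phi]$. This sequent is witnessed, so $\LFO$ derives $V(\hat\phi)$.
\end{proof}

\subsection{Transfinite Recursion}

\begin{thm}\label{thm:rec}
If $\Zt\vdash\mathrm{WF}(\prec)$, then $\LFO$ proves $\mathrm{Rec}(\prec,\theta)$ for every arithmetical $\theta$. The set $Y$ is given by a term whose only free variables are the parameters of $\theta$.
\end{thm}

\begin{proof}
Let $\Delta$ declare the parameters. By Theorem~\ref{thm:pi11}, we may use $\mathrm{WF}(\prec)$ in $\LFO$. Write $b\preceq a$ for $b\prec a\vee b=a$, and let $H(a,Y)$ be the small proposition
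\[ \forall b\preceq a.\,\forall x\bigl((x,b)\in Y\leftrightarrow\theta(x,b,Y^b)\bigr)\enspace. \]
Arithmetical induction along $\prec$ gives \emph{uniqueness}: if $H(a,Y)$ and $H(a',Y')$, then $Y$ and $Y'$ contain the same pairs $(x,b)$ with $b\preceq a$ and $b\preceq a'$.

For $F:\N\to\Set\N$, the following are terms of type $\Set\N$:
\begin{align*}
\mathrm{Sel}(a,F)&\equiv\{z\mid\exists n(H(a,Fn)\wedge\forall m<n.\,\neg H(a,Fm)\wedge z\in Fn)\}\\
J&\equiv\{(x,b)\mid b\prec a\wedge(x,b)\in Fb\}\\
\mathrm{Step}(a,F)&\equiv J\cup\{(x,a)\mid\theta(x,a,J)\}
\end{align*}
An arithmetical formula respects extensional equality of sets. So $\LFO$ derives
\begin{align}
\exists n.\,H(a,Fn)&\ \Rightarrow\ H(a,\mathrm{Sel}(a,F))\label{eq:sel}\\
\forall b\prec a.\,H(b,Fb)&\ \Rightarrow\ H(a,\mathrm{Step}(a,F))\enspace.\label{eq:step}
\end{align}
The first is by the least number principle. For the second, uniqueness and transitivity show that $\mathrm{Step}(a,F)$ agrees with $Fb$ in all columns $\preceq b$, for each $b\prec a$; and $\mathrm{Step}(a,F)^a$ is $J$.

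Now consider the following formulas of $\I$:
\[ \sigma\equiv\forall a(\neg\neg X(a)\to X(a)),\qquad
\tau\equiv\forall a\bigl(\forall b([b\prec a]\to X(b))\to X(a)\bigr)\enspace. \]
By Lemma~\ref{lm:neg} applied to (\ref{eq:ti}), $\I$ derives $\sigma,\tau\vdash\forall a\,X(a)$. Take terms witnessing this sequent, and substitute
\[ \alpha_X:=\Set\N,\qquad\beta_X:=\N,\qquad p_X:=(\emptyset,0,\lambda a\,Y\,v.\,H(a,Y))\enspace. \]
Then $|X(a)|(Y;v)$ converts to $H(a,Y)$. We find witnesses for $\sigma$ and $\tau$ that meet every challenge.

For $\sigma$, observe that $|\neg X(a)|(y;(Y,v))$ is equivalent to $\neg H(a,Y)$, for any $y$ and $v$. Hence, for $u:(\neg\neg X(a))^+$, the proposition $|\neg\neg X(a)|(u;(o,0))$ is equivalent to $\exists n.\,H(a,F_un)$, where $F_u\equiv\lambda n.\,\pi_1((\pi_2u)\,o\,0\,n)$. By (\ref{eq:sel}), the term
\[ L_\sigma\equiv\lambda a.\bigl(\lambda u.\,\mathrm{Sel}(a,F_u),\ \lambda u\,v\,n.\,(o,0)\bigr) \]
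provably satisfies $|\sigma|(L_\sigma;w)$ for all $w$.

For $\tau$, let $u$ have the witness type of $\forall b([b\prec a]\to X(b))$. Under the challenge $(b,(0,0))$, the interpretation of this formula is equivalent to $b\prec a\supset H(b,G_ub)$, where $G_u\equiv\lambda b.\,(\pi_1(ub))\,0$. By (\ref{eq:step}), the term
\[ L_\tau\equiv\lambda a.\bigl(\lambda u.\,\mathrm{Step}(a,G_u),\ \lambda u\,v\,n.\,(n,(0,0))\bigr) \]
provably satisfies $|\tau|(L_\tau;w)$ for all $w$.

Substituting $L_\sigma$ and $L_\tau$ for $u_1$ and $u_2$, we obtain a term $F:\N\to\Set\N$ such that $\forall a.\,H(a,Fa)$ is derivable. By uniqueness, $\{(x,a)\mid(x,a)\in Fa\}$ is the required set.
\end{proof}

\section{Conservativity of $\LFO$ over $\TRO$}\label{sec:upper}

We treat $\LFO$ and $\LF$ together. Fix a derivation $\cD$ in one of them, written out to include the intermediate steps of every conversion. We shall interpret $\cD$ by closed terms. Since $\Zt$ does not prove that all terms of System~F normalise, we first need a class of terms that is large enough for $\cD$ and small enough for $\Zt$.

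\subsection{Bounded Terms}

Let $\cB$ be a finite set of types, closed under subexpressions, that contains $\Set\N$, every type occurring in $\cD$, and the type of every term and subterm in $\cD$. We add to the language constants $c_0,c_1,\ldots$ of type $\Set\N$, with no reduction rules. An expression is \emph{closed} if it has no free term or type variables.

\begin{df}
The \emph{bounded} types are generated as follows. Every type variable is bounded. If $B\in\cB$ has free variables $\vec\alpha$, and the types $\vec A$ are bounded, then $[\vec A/\vec\alpha]B$ is bounded. A well-typed term is \emph{bounded} if every type written in it, and the type of each of its subterms, is bounded.
\end{df}

The bounded types are closed under substitution and subexpressions. Hence the bounded terms are closed under substitution of bounded types and terms, and under reduction. They form a primitive recursive set. These facts, and the preservation of types under reduction, are provable in Peano Arithmetic.

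Write $M\hr M'$ for \emph{head reduction}. This is the deterministic relation that contracts $M$ if it is a redex, and otherwise reduces in the same way the function of an application, the argument of a projection, the term unpacked by a $\mathrm{let}$, or the number argument of a recursor. A term has \emph{value} $0$ if it head reduces to $0$, and value $n+1$ if it head reduces to $\s N$ with $N$ of value $n$. The \emph{canonical} small propositions are
\[ \hbot,\qquad M\heq N,\qquad c_iN,\qquad P\himp Q,\qquad\hall x.P\enspace. \]
For closed bounded small propositions, put $Q\sqsubset P$ if $P\hr Q$, or $P$ is an implication and $Q$ is one of its two sides, or $P\equiv\hall x.P'$ and $Q\equiv[\bar n/x]P'$ for some $n$.

\begin{lm}[Normalisation]\label{lm:norm}
For each choice of $\cB$, the following are provable in $\Zt$.
\begin{enumerate}
\item Every closed bounded term of type $\N$ has a value. Every closed bounded term of a product type, an existential type or $\prp$ head reduces to a pair, a $\pack$ or a canonical small proposition, respectively.
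\item There is no infinite $\sqsubset$-descending sequence.
\end{enumerate}
\end{lm}

\begin{proof}
We reason in $\Zt$. A \emph{candidate} is a set $C$ of closed terms, not necessarily well typed, such that $M\hr M'$ and $M'\in C$ imply $M\in C$. Let $\sem\N$ be the set of closed terms that have a value. Let $\sem\prp$ be the least candidate that contains $\hbot$, contains $M\heq N$ and $c_iN$ for $M,N\in\sem\N$, is closed under $\himp$, and contains $\hall x.P$ whenever it contains every $[\bar n/x]P$. For an assignment $\rho$ of candidates to type variables, we want $\sem\alpha\rho=\rho(\alpha)$ and
\begin{align*}
\sem{A\times B}\rho&=\{M\mid M\hr^*(N,N')\text{ with }N\in\sem A\rho,\ N'\in\sem B\rho\}\\
\sem{A\to B}\rho&=\{M\mid MN\in\sem B\rho\text{ for all }N\in\sem A\rho\}\\
\sem{\Pi\alpha.A}\rho&=\{M\mid MB\in\sem A\rho[\alpha:=C]\text{ for all closed }B\text{ and all }C\}\\
\sem{\Sigma\alpha.A}\rho&=\{M\mid M\hr^*\pack(B,N)\text{ with }N\in\sem A\rho[\alpha:=C]\text{ for some }C\}
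\end{align*}
where $C$ ranges over candidates. Each of these sets is a candidate.

We check that one formula of $\Lt$ defines $\sem A\rho$ for all bounded $A$. For each of the finitely many $B\in\cB$, the clauses can be written out as a formula that defines $\sem B$ from the candidates assigned to its free variables. A bounded type has a finite construction tree, with type variables at some leaves and members of $\cB$ at all other nodes. Given $\rho$, label these leaves by $\rho$, and label every other node by applying its formula to the labels of its children. Comprehension and induction show that this labelling exists and is unique. The label at the root is the \emph{result} of the tree.

Suppose the tree constructs a type that is not a variable. After discarding any initial nodes whose member of $\cB$ is a variable, we may assume that the member $B$ at the root is not a variable. Replacing $B$ by its immediate components, with a fresh leaf for a newly freed variable, gives trees for the immediate components of the type. Their results are related to the original result by the appropriate clause above. It follows, by induction on the size of $A$ and for all $\rho$ at once, that all trees for $A$ have the same result. This defines $\sem A\rho$, and the clauses hold. A further induction gives
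\begin{equation}\label{eq:redsub}
\sem{[B/\alpha]A}\rho=\sem A\rho[\alpha:=\sem B\rho]\enspace.
\end{equation}

We now prove by induction on the bounded term $M$: if $\Gamma\vdash M:A$, and we substitute closed types for the type variables and a member of $\sem B\rho$ for each variable $x:B$ of $\Gamma$, the result lies in $\sem A\rho$. The two kinds of abstraction, projections and $\mathrm{let}$ use closure under head expansion. Type application and $\pack$ use (\ref{eq:redsub}). The recursor uses a subsidiary induction on the value of its number argument. The case of $\hall$ uses $\bar n\in\sem\N$. The other cases are immediate from the clauses.

Part~1 follows. For part~2, the set of closed terms that begin no infinite $\sqsubset$-descending sequence satisfies the closure conditions defining $\sem\prp$, because head reduction is deterministic. It therefore contains every closed bounded small proposition.
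\end{proof}

For the rest of this section, let $\prec$ be the Kleene--Brouwer ordering of the tree of finite $\sqsubset$-descending sequences. It is primitive recursive, and $\Zt\vdash\mathrm{WF}(\prec)$ by Lemma~\ref{lm:norm} and \cite[Lemma V.1.3]{simpson}. Thus $\TRO$ proves Lemma~\ref{lm:norm}.1, $\mathrm{WF}(\prec)$, and every $\mathrm{Rec}(\prec,\theta)$.

We also need a notion of equality for terms. Erase a term to an untyped $\lambda$-term as follows. Delete types, type abstraction, type application and $\pack$, and read $\letin{(\alpha,x)}MN$ as $(\lambda x.N)M$. Use the usual encoding of pairs, and encode $0$ as $\lambda zs.z$ and $\s M$ as $\lambda zs.sM$. Encode the recursor by a term $R$, obtained from a fixed point combinator, with $Rlmn=_\beta nl(\lambda x.mx(Rlmx))$. Treat $\hbot$, $\heq$, $\himp$, $\hall$ and the $c_i$ as distinct free variables, with $\hall$ applied to $\lambda x.P$.

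Write $M\approx N$ if the erasures are $\beta\eta$-convertible. This is a congruence, it is preserved by substitution, and it contains conversion and $\lambda x.Mx\approx M$. The Church--Rosser theorem \cite{barendregt}, which is provable in Peano Arithmetic, gives the following.
\begin{itemize}
\item[(CR)] Distinct numerals are not related by $\approx$. If two canonical small propositions are related by $\approx$, then they have the same head symbol, and their corresponding components are related by $\approx$.
\end{itemize}

\subsection{Interpretation of Small Propositions}

Let $\cM=(\cN,\cS)$ be any model of $\TRO$. From now on, terms and types are those of $\cM$, and may be nonstandard.

An \emph{$\cS$-term} is a term in which the constants are labelled by members of $\cS$, so that they have the form $c_Y$. It is \emph{listed} by an ordinary term $M$ and a set $Z\in\cS$ if it comes from $M$ by replacing each $c_i$ with $c_{(Z)_i}$, where $(Z)_i$ is the $i$th column of $Z$. We consider only $\cS$-terms that have a listing, so each is coded by a set. Finitely many of them can be listed with a common $Z$. For $\cS$-terms, $M\approx N$ means that this holds in some common listing.

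\begin{lm}[Truth]\label{lm:truth}
There is a class of closed bounded $\cS$-terms of type $\prp$, called \emph{true}, which is definable in $\cM$ and has the following properties.
\begin{enumerate}
\item $\hbot$ is not true. $M\heq N$ is true iff $M$ and $N$ have the same value. $c_YN$ is true iff the value of $N$ is in $Y$. $P\himp Q$ is true iff $P$ is not true or $Q$ is true. $\hall x.P$ is true iff $[\bar n/x]P$ is true for every $n\in\cN$.
\item If $P\approx Q$, then $P$ is true iff $Q$ is true.
\item If $P$ is bounded and has only $x:\N$ free, then $\{n\mid[\bar n/x]P\text{ is true}\}\in\cS$.
\end{enumerate}
\end{lm}

\begin{proof}
Fix $Z\in\cS$. We define a set $T_Z$ of nonempty descending sequences by arithmetical recursion along $\prec$. Let $s$ end in $P$. If $P\hr P'$, put $s\in T_Z$ iff $s^\frown P'\in T_Z$. Otherwise $P$ is canonical, and we decide whether $s\in T_Z$ by the clause in part~1, reading $c_i$ as $c_{(Z)_i}$ and consulting the one-step extensions of $s$. These extensions precede $s$ in $\prec$. So $T_Z$ exists by $\mathrm{Rec}(\prec,\theta)$ for a suitable $\theta$, and it is unique by $\mathrm{WF}(\prec)$.

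We claim that, if the last entries of $s$ and $s'$ are related by $\approx$, then $s\in T_Z$ iff $s'\in T_Z$. Use induction on $s$ along $\prec$, for all $s'$. If the last entry of $s$ has a head reduct, the induction hypothesis applies at once. Otherwise, extend $s'$ by finitely many head reductions until its last entry is canonical too; this does not affect its membership in $T_Z$. By (CR), the two entries have the same head symbol and related components. The claim now follows from the induction hypothesis or, for atoms, from the equality of the values. In particular, membership depends only on the last entry.

A second induction along $\prec$ shows that, if $(P,Z)$ and $(P',Z')$ list the same $\cS$-term, then $\langle P\rangle\in T_Z$ iff $\langle P'\rangle\in T_{Z'}$. Indeed, listing the same $\cS$-term is arithmetical in $Z$ and $Z'$, and is preserved by head reduction and by passing to corresponding components.

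Call an $\cS$-term true if $\langle P\rangle\in T_Z$ for some, and hence every, listing $(P,Z)$. Parts~1 and~2 follow. For part~3, a single $Z$ lists all the instances, so the set is arithmetical in $T_Z$.
\end{proof}

\subsection{Soundness and Completeness}

\begin{df}[Valuation and Satisfaction]
Let $\Gamma$ be a context whose types are bounded. A \emph{valuation} $v$ of $\Gamma$ assigns a closed bounded type to each type variable, and a closed bounded $\cS$-term of type $v(A)$ to each variable $x:A$. Here $v(\cdot)$ denotes substitution. For a standard proposition $\phi$ with bounded types and terms, define $v\models\phi$ as follows.
\begin{itemize}
\item $v\models M=_\N N$ iff $v(M)$ and $v(N)$ have the same value.
\item $v\models V(P)$ iff $v(P)$ is true.
\item $\bot$ and $\supset$ have their classical meanings.
\item $v\models\forall x:A.\phi$ iff $v[x:=M]\models\phi$ for every closed bounded $\cS$-term $M$ of type $v(A)$.
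\end{itemize}
\end{df}

For each $\phi$, this relation is expressed in $\cM$ by a formula of $\Lt$.

\begin{thm}[Soundness]\label{thm:sound2}
Suppose that $\cD$ is a derivation in $\LFO$, or that $\cM\models\TR$. If $\Gamma\vdash\Phi\Rightarrow\psi$ occurs in $\cD$, then every valuation of $\Gamma$ that satisfies all of $\Phi$ satisfies $\psi$.
\end{thm}

The proof is in Appendix~\ref{app:sound2}.

The \emph{extension} of a closed bounded $\cS$-term $F:\Set\N$ is $\{n\mid F\bar n\text{ is true}\}$.

\begin{thm}[Completeness]\label{thm:complete}
Let $\phi(\vec x,\vec X)$ be a formula of $\Lt$. Suppose that the terms $v(\vec x)$ have values $\vec n$ and the terms $v(\vec X)$ have extensions $\vec Y$. Then $v\models\tr\phi$ iff $\cM\models\phi(\vec n,\vec Y)$.
\end{thm}

\begin{proof}
By induction in $\cM$, the terms for addition and multiplication compute these operations on values. This and Lemma~\ref{lm:truth}.2 settle the atomic cases. The rest is by induction on $\phi$. For number quantifiers, each closed bounded term of type $\N$ has a value, and each $n\in\cN$ is the value of $\bar n$. For set quantifiers, each extension lies in $\cS$ by Lemma~\ref{lm:truth}.3, and each $Y\in\cS$ is the extension of $c_Y$.
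\end{proof}

\begin{cor}[Conservativity]\label{cor:cons}
If $\LFO$ proves $\phi$, then $\TRO\vdash\phi$. If $\LF$ proves $\phi$, then $\TR\vdash\phi$.
\end{cor}

\begin{proof}
Let $\cD$ be the derivation of $\tr\phi$. By Theorems~\ref{thm:sound2} and~\ref{thm:complete}, $\phi$ holds in every model of the corresponding second order system. Apply the completeness theorem for two-sorted first order logic.
\end{proof}

This finishes the proof of Theorem~\ref{thm:main}.

\subsection{Provable Theorems and Definable Sets}

\begin{cor}
The systems $\LFO$, $\LF$ and $\Zt$ prove the same $\Pi^1_1$ sentences. Neither LTT proves all the axioms of $\ATRO$.
\end{cor}

\begin{proof}
The first statement holds because $\TR$ is a subsystem of $\Zt$. For the second, the hyperarithmetical sets form an $\omega$-model of $\TR$. They are closed under arithmetical comprehension, and true $\Pi^1_1$ sentences hold in every $\omega$-model. The set of pairs given by $\mathrm{Rec}(\prec,\theta)$ is the unique solution of an arithmetical condition, so it is $\Delta^1_1$ in the parameters. But the hyperarithmetical sets are not a model of $\ATRO$ \cite[Section V.2]{simpson}.
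\end{proof}

Kruskal's theorem is a $\Pi^1_1$ theorem of $\Zt$ that is not provable in $\ATRO$ \cite{simpson85}. So the second order theory of either LTT is incomparable with $\ATRO$.

Now take $\cM$ to be the standard model. Each closed term of type $\Set\N$ in the original language is bounded for a suitable $\cB$, and its extension does not depend on the choice of $\cB$. Call a set \emph{definable} if it is the extension of such a term.

\begin{cor}
A set of natural numbers is definable if and only if it is computable from the iterated Turing jump $\emptyset^{(\gamma)}$ for some $\gamma<|\Zt|$.
\end{cor}

\begin{proof}
We use the standard facts \cite{sacks} that the degree of $\emptyset^{(\gamma)}$ does not depend on the notation for $\gamma$, and that arithmetical recursion without set parameters along a recursive ordering of type $\gamma$ produces a set computable from $\emptyset^{(\omega\cdot(\gamma+1))}$.

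A definable set is computable from the set $T_\emptyset$ in the proof of Lemma~\ref{lm:truth}. That set is built by such a recursion along a provable well-ordering, and the ordinals below $|\Zt|$ are closed under $\gamma\mapsto\omega\cdot(\gamma+1)$.

Conversely, Theorem~\ref{thm:rec} gives a closed term that provably satisfies the equations of the jump hierarchy along any given provable well-ordering. By Theorems~\ref{thm:sound2} and~\ref{thm:complete}, its extension is that hierarchy. Finally, any set arithmetical in a definable set is definable.
\end{proof}

\section{Other Conservativity Results}

We now return to the systems $\LO$ and $\LOs$ as defined in \cite[Appendix A]{al}. They have no polymorphism. They have a universe $U$, whose terms $K$ name the \emph{small types} $T(K)$, and $U$ is closed under $\hat\N$ and $\hat\times$. Small propositions may contain equations and quantifiers at any small type, and recursion is allowed only into small types. Induction is restricted to small propositions in $\LO$. In $\LOs$ it is allowed for \emph{analytic} propositions, whose quantifiers range over small types and $\Set\N$.

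To \emph{close $U$ under $\to$} is to add a constructor $K\mathbin{\hat\to}L:U$, with its congruence rule and the equation $T(K\mathbin{\hat\to}L)=T(K)\to T(L)$. Closing $U$ under $\mathrm{Set}$ is defined in the same way.

\begin{thm}\label{thm:universe}
If $U$ is closed under $\to$, then $\LO$ remains conservative over $\ACAO$, and $\LOs$ over $\ACA$. If $U$ is closed under $\mathrm{Set}$, both conservativity statements fail.
\end{thm}

The second statement is immediate. Every $\tr\phi$ then has a name, so the system contains $\Zt$, which proves the consistency of $\ACA$.

For the first, we expand an arbitrary model $\cM=(\cN,\cS)$ of $\ACAO$ to a model of the LTT. The small types will be the hereditarily effective operations \cite{troelstra}. We surround them with a category of concrete presheaves, in the manner of Mulry's recursive topos \cite{mulry}. For conservativity results of a similar kind in simple type theory, see \cite{feferman,hunter}.

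\begin{df}[Stages and Spaces]
A \emph{stage} is a nonempty subset of $\cN^j\times\cS^k$, for standard $j,k\geq0$, that is defined by an arithmetical formula with parameters. A \emph{morphism} $g:D\to D'$ of stages is a function such that
\begin{itemize}
\item the number coordinates of $g(d)$ are computed from the number coordinates of $d$ by a partial recursive function with an index in $\cN$;
\item each set coordinate of $g(d)$ is $\{m\mid\psi(m,d)\}$, for an arithmetical $\psi$ with parameters.
\end{itemize}
A \emph{space} is a nonempty set $A$ together with a class of functions from stages to $A$, called \emph{plots}. This class must contain the constant functions and be closed under precomposition with morphisms. A \emph{map} of spaces is a function that takes plots to plots.
\end{df}

Stages have finite products. Spaces form a cartesian closed category. Plots of $A\times B$ are pairs of plots. The elements of $B^A$ are the maps, and $f:D\to B^A$ is a plot iff $(d,e)\mapsto f(d)(q(e))$ is a plot for every plot $q:E\to A$. We need three basic spaces:
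\begin{itemize}
\item $\cN$, whose plots are the morphisms into the stage $\cN$;
\item $\Omega=\{0,1\}$, whose plots are the arithmetical predicates with parameters;
\item $\mathcal U$, the set of standard simple types $\sigma$ over $\N$, $\times$ and $\to$, whose only plots are the constant functions.
\end{itemize}
Each $\sigma\in\mathcal U$ denotes a space $\sem\sigma$, built from $\cN$ by products and exponentials. The elements of $\Omega^{\cN}$ are exactly the members of $\cS$, by arithmetical comprehension, and the identity function from the stage $\cS$ to $\Omega^{\cN}$ is a plot.

\begin{lm}\label{lm:heo}
For each $\sigma\in\mathcal U$, there are a stage $D_\sigma\subseteq\cN$ and a surjective plot $q_\sigma:D_\sigma\to\sem\sigma$ such that the relation $q_\sigma(m)=q_\sigma(n)$ is arithmetical, and every plot of $\sem\sigma$ is $q_\sigma\circ g$ for some morphism $g$. Moreover, there is a map $R_\sigma:\sem\sigma\times\sem{\N\to\sigma\to\sigma}\times\cN\to\sem\sigma$ satisfying the equations of the recursor.
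\end{lm}

\begin{proof}
By induction on $\sigma$. For $\N$ take the identity, and for products use pairing. Let $D_{\sigma\to\tau}$ be the set of indices of partial recursive functions that send $D_\sigma$ into $D_\tau$ and respect the two arithmetical equivalence relations. Each index determines a map $\sem\sigma\to\sem\tau$, and this defines a plot $q_{\sigma\to\tau}$ whose equivalence relation is arithmetical. If $f:D\to\sem{\sigma\to\tau}$ is any plot, then $(d,n)\mapsto f(d)(q_\sigma(n))$ factors through $q_\tau$. By the $s$-$m$-$n$ theorem, $f$ factors through $q_{\sigma\to\tau}$. Taking $f$ constant gives surjectivity.

For $R_\sigma$, define the recursion on indices by the recursion theorem. Arithmetical induction in $\cM$ shows that it is defined on the relevant stages, has values in $D_\sigma$, and respects the equivalence relations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universe}]
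Following Streicher \cite{streicher}, we define a partial interpretation of raw expressions in an environment $\rho$. The types $\N$, $U$, $A\times B$, $A\to B$ and $\Set A$ denote $\cN$, $\mathcal U$, the product, the exponential and $\Omega^{\sem A\rho}$. The type $T(K)$ denotes $\sem\sigma$, where $\sigma=\sem K\rho$. The constructors of $U$ build simple types. Pairing, projection, abstraction, application, set formation and membership have their set-theoretic meanings. A recursor into $[x]T(K)$ denotes an application of $R_\sigma$, where $\sigma=\sem K\rho[x:=0]$. Propositions, small or not, receive their classical truth values, with equality read as identity. The usual substitution lemma holds by induction on expressions.

A \emph{family} for $\Gamma$ is a collection of environments $(\rho_d)_{d\in D}$, indexed by a stage, such that for each $x:A$ in $\Gamma$ the space $\sem A\rho_d$ is independent of $d$, and $d\mapsto\rho_d(x)$ is a plot of it. We claim that, along every family for the context of a derivable judgement:
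\begin{enumerate}
\item a well-formed type denotes a space that is independent of $d$;
\item a term gives a plot of its type, and a small proposition gives a plot of $\Omega$;
\item equal expressions have equal denotations;
\item a well-formed proposition has a truth value, and an entailment holds.
\end{enumerate}
The proof is by induction on derivations. For $T(K)$, claim~1 holds because plots of $\mathcal U$ are constant. The rules for products, functions and sets follow from cartesian closure; under a binder $x:A$ we pass to a family over $D\times E$, for each plot $E\to\sem A\rho_d$. For the recursor, $K$ is constant along the family over $D\times\cN$. So the motive is a single space $\sem\sigma$, and Lemma~\ref{lm:heo} applies. By the same lemma, an equation at a small type is arithmetical along any family. For $\hall x:K.P$, the small proposition $P$ is arithmetical along the family over $D\times D_\sigma$ that assigns $q_\sigma$ to $x$. Quantifying over $D_\sigma$ keeps it arithmetical.

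The logical rules, substitution of equals, the eta rules and $\neg(0=\s M)$ hold in any such extensional structure. Only induction remains. A small proposition defines an arithmetical predicate on the stage $\cN$, hence a member of $\cS$, and induction holds for it. An analytic proposition is definable in $\cM$ by a formula of $\Lt$ along every family. This follows by induction on the proposition, extending the stage by $D_\sigma$ for a quantifier over a small type and by $\cS$ for a quantifier over $\Set\N$. So analytic induction holds if $\cM\models\ACA$.

Finally, $\N$ and $\Set\N$ denote $\cN$ and $\cS$, and the defined addition and multiplication agree with those of $\cM$ by induction. Hence $\tr\phi$ is true in this model iff $\cM\models\phi$. Since $\cM$ was arbitrary, conservativity follows.
\end{proof}

\section{Conclusion}

We have determined the second order theorems and the definable sets of Weyl's logic over a polymorphic type theory. Polymorphism gives this logic all the $\Pi^1_1$ consequences of $\Zt$. Its effect on set existence is exactly to allow arithmetical recursion along the well-orderings that $\Zt$ can recognise. So a hierarchy of LTTs obtained by varying the types need not follow the hierarchy of Reverse Mathematics: $\LFO$ proves far more arithmetic than $\ATRO$, and still has an $\omega$-model that is too small for $\ATRO$.

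The two changes we have studied have very different effects. Allowing the definition of a set to quantify over functions of every simple type adds nothing to $\LO$. Polymorphism with recursion, where the definitions of sets still quantify only over numbers, raises the strength to that of $\Zt$.

Some questions remain. The rule $\etaS$ is used in one case of Theorem~\ref{thm:sound1}, and we do not know the strength of the systems without it. We expect the analogue of Theorem~\ref{thm:main} to hold for System~$\mathrm F_\omega$ and arithmetic of all finite orders, but have not proved it here. It would also be interesting to find natural fragments of System~F that correspond in the same way to the systems $\Pi^1_k$-$\mathrm{CA}_0$.

\appendix

\section{Formal Definition of Systems}\label{app:systems}

A context is a list of distinct type variables $\alpha$ and declarations $x:A$, where each $A$ mentions only earlier type variables. We show only the part of the context that changes.

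\subsection{Terms}
Variables, $0$, $\s M$, pairs, projections, $\lambda x:A.M$ and application have their usual typing rules. The remaining rules are
\[
\frac{L:A\qquad x:\N,y:A\vdash M:A\qquad N:\N}{\E(L,[x,y]M,N):A}
\qquad
\frac{\alpha\vdash M:A}{\Lambda\alpha.M:\Pi\alpha.A}
\qquad
\frac{M:\Pi\alpha.A}{MB:[B/\alpha]A}
\]
\[
\frac{M:[B/\alpha]A}{\pack(B,M):\Sigma\alpha.A}
\qquad
\frac{M:\Sigma\alpha.A\qquad\alpha,x:A\vdash N:B}{(\letin{(\alpha,x)}MN):B}\ (\alpha\text{ not free in }B)
\]
\[
\hbot:\prp\qquad
\frac{M:\N\quad N:\N}{M\heq N:\prp}\qquad
\frac{P:\prp\quad Q:\prp}{P\himp Q:\prp}\qquad
\frac{x:\N\vdash P:\prp}{\hall x.P:\prp}
\]
A $\pack$ is labelled with its type $\Sigma\alpha.A$, so that types are unique. Conversion is the congruence on well-typed terms generated by the reductions
\begin{gather*}
(\lambda x:A.M)N\leadsto[N/x]M\qquad\pi_i(M_1,M_2)\leadsto M_i\qquad(\Lambda\alpha.M)B\leadsto[B/\alpha]M\\
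\letin{(\alpha,x)}{\pack(B,M)}N\leadsto[M/x][B/\alpha]N\\
\E(L,[x,y]M,0)\leadsto L\qquad
\E(L,[x,y]M,\s N)\leadsto[N/x,\E(L,[x,y]M,N)/y]M
\end{gather*}

\subsection{Propositions}
Conversion of propositions is the congruence generated by conversion of terms and by
\begin{gather*}
V(\hbot)=\bot\qquad V(M\heq N)=(M=_\N N)\\
V(P\himp Q)=(V(P)\supset V(Q))\qquad V(\hall x.P)=\forall x:\N.V(P)\enspace.
\end{gather*}
The judgement $\Gamma\vdash\Phi\Rightarrow\phi$ has the hypothesis rule, the introduction and elimination rules for $\supset$ and $\forall$, elimination of $\bot$ and of double negation, and replacement of $\phi$ by a convertible proposition. It has the axioms $M=_\N M$ and $\neg(0=_\N\s M)$, the rule $\etaS$, and the rules
\[
\frac{\Phi\Rightarrow M=_\N N\qquad\Phi\Rightarrow[M/x]\phi}{\Phi\Rightarrow[N/x]\phi}
\qquad
\frac{\Phi\Rightarrow[0/x]\phi\qquad x:\N\vdash\Phi,\phi\Rightarrow[\s x/x]\phi}{\Phi\Rightarrow[N/x]\phi}
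\]
\[
(\mathrm{eta}_\times)\ \frac{\Phi\Rightarrow[(\pi_1M,\pi_2M)/z]\phi}{\Phi\Rightarrow[M/z]\phi}
\qquad
(\mathrm{eta}_\to)\ \frac{\Phi\Rightarrow[\lambda x:A.Mx/z]\phi}{\Phi\Rightarrow[M/z]\phi}
\]
All expressions must be well formed, and the usual conditions on variables apply. This defines $\LF$. In $\LFO$, the proposition $\phi$ in the induction rule must have the form $V(P)$. Derivability in both systems is preserved by weakening and by substitution of terms and types.

\section{Proof of the Soundness Theorems}

\subsection{Proof of Theorem~\ref{thm:sound1}}\label{app:sound1}

We use induction on the derivation. In each case, $M'$ and $K_i'$ are the terms for the conclusion, and $i$ ranges over the side hypotheses $\Phi$. Any $K_i'$ that is not mentioned returns a default value. If a variable is free in a premise but not in the conclusion, and is not bound by the rule, we finish by substituting $0$ for it or, for a predicate variable, $\N$, $\N$ and a closed term of $\mathrm{Pred}(\N,\N)$.

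\begin{enumerate}
\item \emph{Initial sequents.} For the hypothesis $\phi_j$, take $M'\equiv u_j$ and $K'_jvn\equiv v$. The same terms, for the hypothesis $X(t)$, witness (I4) by substitution of equals. For (I1) and (I2), any terms will do. For (I3), take $K'vn\equiv(n,0)$ for the hypothesis $\forall x[P]$. The assumption about that hypothesis then converts to $\forall n.[n/x]P$.

\item \emph{Introduction of $\to$.} Let $\Phi,\phi\vdash\psi$ be witnessed by $M$, $K_i$ and $K$, where $K$ and the variable $u$ belong to $\phi$. Take
\[ M'\equiv(\lambda u.M,\lambda u.K),\qquad K_i'\equiv\lambda(u,v).\,K_iv\enspace. \]
The required entailment is the given one, with its last assumption discharged.

\item \emph{Elimination of $\to$.} Let $\Phi\vdash\phi\to\psi$ be witnessed by $M,K_i$, and $\Phi\vdash\phi$ by $N,L_i$. Put $f\equiv\pi_1M$ and $g\equiv\pi_2M$, and take
\[ M'\equiv fN,\qquad K'_iv\equiv\textstyle\bigcup_{m,n}\{K_i\,(N,v)\,n,\ L_i\,(gNvm)\,n\}\enspace. \]
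Assume $\forall n.\,|\phi_i|(u_i;K_i'vn)$ for each $i$. By Lemma~\ref{lm:seq}, the second premise gives $|\phi|(N;gNvm)$ for every $m$. The first premise, at the challenge $(N,v)$, then gives $|\psi|(fN;v)$.

\item \emph{Number quantifiers.} For introduction, take $M'\equiv\lambda x.M$ and $K_i'\equiv\lambda(x,v).\,K_iv$. For elimination at $t$, take $M'\equiv Mt$ and $K_i'v\equiv K_i(t,v)$. In each case the required entailment converts to an instance of the given one.

\item \emph{Introduction of $\forall X$.} Let $\Phi\vdash\phi$ be witnessed by $M,K_i$, where $X$ is not free in $\Phi$. Take
\begin{align*}
M'&\equiv\Lambda\alpha_X.\Lambda\beta_X.\lambda p_X.M\\
K'_iw&\equiv\letin{(\alpha_X,\beta_X,(p_X,v))}w{K_iv}\enspace.
\end{align*}
The latter is well typed because $\phi_i^-$ does not contain $\alpha_X$ or $\beta_X$. Discharge the assumptions of the required entailment, to obtain a single small proposition $Q(w)$. If $w$ is $\pack(\alpha_X,\beta_X,z)$ for a variable $z$, then $Q(w)$ converts to the discharged form of the given entailment, with $\pi_1z$ for $p_X$ and $\pi_2z$ for $v$. Two applications of $\etaS$ give $Q(w)$ for arbitrary $w$.

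\item \emph{Elimination of $\forall X$.} For the instance $\{x\mid\psi\}$, take
\[ M'\equiv M\,\psi^+\,\psi^-\,p_\psi,\qquad K_i'v\equiv K_i\,(\pack(\psi^+,\psi^-,(p_\psi,v)))\enspace. \]
By Lemma~\ref{lm:subst}, these terms have the right types, and the required entailment converts to an instance of the given one.

\item \emph{Induction.} Let $\Phi\vdash[0/x]\phi$ be witnessed by $M_0,K_i$. Let $\Phi,\phi\vdash[\s x/x]\phi$ be witnessed by $M_1(x,u)$, $L_i(x,u)$ and $L(x,u)$, where $u$ and $L$ belong to $\phi$. Define $W_x:\phi^+$ by recursion:
\[ W_0=M_0,\qquad W_{\s x}=M_1(x,W_x)\enspace. \]
Given $v:\phi^-$, we close it under all the challenges that the induction step can produce. Define $G_j:\N\to\phi^-$ by recursion on $j$:
\[ G_0=\lambda k.v,\qquad G_{\s j}=\textstyle\bigcup_{x,k,m}\{L(x,W_x)\,(G_jk)\,m\}\enspace. \]
Take $M'\equiv W_t$ and
\[ K'_iv\equiv\textstyle\bigcup_{x,j,k,n}\{K_i\,(G_jk)\,n,\ L_i(x,W_x)\,(G_jk)\,n\}\enspace. \]
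Assume $\forall n.\,|\phi_i|(u_i;K_i'vn)$ for each $i$. We prove
\begin{equation}\label{eq:ind}
\forall j.\,\forall k.\,|\phi|(W_x;G_jk)
\end{equation}
by induction on $x$. This proposition is small, so the induction is allowed in $\LFO$. The case $x=0$ is the first premise at the challenges $G_jk$. Assume (\ref{eq:ind}) for $x$, and fix $j$ and $k$. Its instance at $\s j$, with Lemma~\ref{lm:seq}, gives
\[ \forall m.\,|\phi|\bigl(W_x;L(x,W_x)\,(G_jk)\,m\bigr)\enspace. \]
The second premise, at the challenge $G_jk$, now gives $|[\s x/x]\phi|(W_{\s x};G_jk)$. This proves (\ref{eq:ind}). Its instance $x:=t$, $j:=0$ is the required conclusion. \qed
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:sound2}}\label{app:sound2}

Two facts are proved first, by induction on $\phi$. The second uses Lemma~\ref{lm:truth}.2 and (CR).
\begin{itemize}
\item[(a)] $v\models[M/x]\phi$ iff $v[x:=v(M)]\models\phi$; and satisfaction depends only on the free variables of $\phi$.
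\item[(b)] If $M\approx N$, then $v[x:=M]\models\phi$ iff $v[x:=N]\models\phi$.
\end{itemize}
We now use induction on $\cD$.

\begin{enumerate}
\item The rules of classical predicate logic hold by (a). Note that $v(M)$ is closed and bounded for every term $M$ in $\cD$.

\item Conversion of terms preserves satisfaction, because it is contained in $\approx$. The four equations for $V$ hold by Lemma~\ref{lm:truth}.1. In the case of $\hall$, we also use (b) and the fact that a closed bounded term of type $\N$ is related by $\approx$ to the numeral of its value.

\item The same fact and (b) give substitution of equals. The two axioms about $=_\N$ hold by the definition of values.

\item The rule $(\mathrm{eta}_\to)$ holds by (b). For $(\mathrm{eta}_\times)$, Lemma~\ref{lm:norm} shows that $v(M)$ reduces to a pair. So $v(M)\approx(\pi_1v(M),\pi_2v(M))$, and (b) applies.

\item For $\etaS$, suppose that $v$ satisfies $\Phi$. By Lemma~\ref{lm:norm}, $v(M)$ reduces to some $\pack(B,N)$. Reduction preserves types, closedness and boundedness, so $v[\alpha:=B,x:=N]$ is a valuation of the context of the premise. By the induction hypothesis and (a), $v[z:=\pack(B,N)]\models\phi$. By (b) and (a), $v\models[M/z]\phi$.

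\item For induction, suppose that $v$ satisfies $\Phi$. The class of $n\in\cN$ such that $v[x:=\bar n]\models\phi$ contains $0$ and is closed under successor, by the premises. If $\phi\equiv V(P)$, this class is in $\cS$ by Lemma~\ref{lm:truth}.3. In general, it is definable in $\cM$. Under either assumption of the theorem, it is therefore all of $\cN$. It contains the value of $v(N)$, so $v\models[N/x]\phi$ by (b) and (a). \qed
\end{enumerate}

\end{document}
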